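\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\sumq}{\sum_{\substack{Q<q\le 2Q\\ (q,N)=1}}}
\newcommand{\sumchi}{\sideset{}{^*}\sum_{\chi \bmod q}}

\begin{document}

\title[Small gaps for twisted L-functions]
{A short proof of small gaps between zeros of twisted L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey, Iwaniec and Soundararajan showed, under the Generalized Riemann
Hypothesis, that some Dirichlet twists of a fixed L-function of degree $d$
have two low zeros within $\mu_d+\epsilon$ times the average spacing, where
$\mu_1\approx 0.366$. We give a short proof, which also yields the smaller
constant $d/(d+2)$. It combines an idea of Bondarenko and Heap with an
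elementary form of the asymptotic large sieve in which one of the two
sequences is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

We show, assuming the Generalized Riemann Hypothesis (GRH), that every large
dyadic range of conductors contains a Dirichlet L-function with two low zeros
less than $1/3+\epsilon$ times the average spacing apart. For the twists of a
fixed L-function of degree $d$ the constant is $d/(d+2)$. This contains the
main theorem of Conrey, Iwaniec and Soundararajan \cite{CIS}, and our chief aim
is to give that theorem a simpler proof.

The argument of \cite{CIS} follows Mueller \cite{M} and Montgomery and Odlyzko
\cite{MoOd}. One averages the number of zeros in a short interval against the
square of a Dirichlet polynomial, and the asymptotic large sieve \cite{CIS1}
allows the polynomial to be almost as long as the square of the modulus.
Recently Bondarenko and Heap \cite{BH}, and independently Durkan and
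Pearce-Crump \cite{DP}, reached half the average spacing for $\zeta(s)$. We
borrow two observations from \cite{BH}. If the zeros are well spaced, then the
argument of a quotient of two shifts of the L-function is essentially confined
to an interval of length $\pi$. Also, the product of this quotient with a
suitable M\"obius polynomial has explicit initial coefficients. We use the
quotient itself, where \cite{BH} use its Cayley transform. As a result, the
double sum over primes and integers in \cite{CIS} never appears.

The heaviest part of \cite{CIS} is the asymptotic large sieve, and that is
where our main simplification lies. The proof sketched there splits the sum in
two, passes to a complementary divisor in one part, and then separates the
variables. It needs square root cancellation in both sequences, and a second
theorem for the tail of an infinite series. Our version, Theorem~\ref{als},
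asks nothing of the second sequence. It follows from Cauchy's inequality and a
single bound for an exponential sum, with no splitting parameter and no
smoothing in the modulus. The exponential sum is the one used by Goldston and
Vaughan \cite{GV} and by Vaughan \cite{V} for the variance of a sequence in
arithmetic progressions. Apart from textbook facts, everything we need is
proved below.

\section{Statement of results}

Fix a primitive automorphic L-function $L_f(s)$ of degree $d$ and level $N$, in
the sense of Section~3. Zeros are counted with multiplicity.

\begin{thm}\label{main}
Assume GRH for the twists $L_f(s,\chi)$ by primitive characters. Let
$\epsilon>0$. For every sufficiently large $Q$ there is a primitive character
$\chi \bmod q$, with $Q<q\le 2Q$ and $(q,N)=1$, such that $L_f(s,\chi)$ has two
zeros $1/2+i\gamma$ and $1/2+i\gamma'$ with $|\gamma|,|\gamma'|\le 1$ and
\[
|\gamma-\gamma'|<\Big(\frac{d}{d+2}+\epsilon\Big)\frac{2\pi}{d\log Q}.
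\]
\end{thm}

Theorem 2.1 of \cite{CIS} has the same conclusion with $d/(d+2)$ replaced by
the number $\mu_d$ defined by
\[
\mu_d+2\int_0^{\mu_d/d}\Big(\frac{\sin \pi v}{\pi v}\Big)^2dv=1.
\]
The integrand is less than $1$, so $\mu_d>d/(d+2)$ for every $d$. For $d=1,2,3$
our constants are $1/3$, $1/2$, $3/5$, against roughly $0.37$, $0.52$, $0.61$.
The integrand is also $1+O(v^2)$, so both constants equal
$1-2/d+4/d^2+O(d^{-3})$.

One point about the hypothesis should be made explicit. The printed statement
in \cite{CIS} mentions only characters of modulus prime to $N$. For $N=1$ this
is no restriction. For $N>1$ the proof in \cite{CIS} applies GRH to the other
twists as well, since the bounds (5.1) and (8.2) of that paper are required for
unrestricted moduli. We use those twists for the same purpose, namely
\eqref{mobius} below, so our hypothesis is the one on which the original proof
rests. Neither proof covers $N>1$ if nothing is assumed about them; see
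Remark~\ref{ramified}.

\section{Basic assumptions}

We work in the setting of \cite{CIS}. Implied constants may depend on $f$ and
on the fixed parameters, but not on $Q$ or on the character. For $\Re s>1$ we
have absolutely convergent series
\[
L_f(s,\chi)=\sum_n\frac{\lambda_f(n)\chi(n)}{n^s},\qquad
\frac1{L_f(s,\chi)}=\sum_n\frac{\mu_f(n)\chi(n)}{n^s},
\]
where $\lambda_f$ and $\mu_f$ are multiplicative and $\mu_f(p^j)=0$ for $j>d$.
If $\chi$ is primitive of modulus $q>1$ prime to $N$, then
\[
\Phi(s,\chi)=(q^{d/2}\sqrt N)^s\prod_{j=1}^d\Gamma_{\mathbb R}(s+\mu_j')\,
L_f(s,\chi)
\]
is entire of order one and equals
$\epsilon_{f,\chi}\overline{\Phi(1-\bar s,\chi)}$. Here
$\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, and the $\mu_j'$ are bounded and
have non-negative real parts.

From Assumption R of \cite{CIS} we need only that
$R(s)=\sum|\lambda_f(n)|^2n^{-s}$ converges for $\Re s>1$ and has a simple pole
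at $s=1$, and that
\begin{equation}\label{mertens}
\sum_{p\le x}|\lambda_f(p)|^2\frac{\log p}{p}=\log x+O(1).
\end{equation}

GRH enters through two standard consequences. First, for $\chi$ as above, the
zeros of $\Phi(s,\chi)$ are $\rho=1/2+i\gamma$ with $\gamma$ real. Write
$s=\sigma+it$. There are $O(\log q(2+|t|))$ zeros with $|\gamma-t|\le1$, and for
$1/2<\sigma\le2$ the Hadamard product gives
\begin{align}
\Re\frac{\Phi'}{\Phi}(s,\chi)
&=\sum_\gamma\frac{\sigma-1/2}{(\sigma-1/2)^2+(t-\gamma)^2},\label{poisson}\\
\frac{L_f'}{L_f}(s,\chi)
&=\sum_{|\gamma-t|\le1/4}\frac1{s-\rho}+O\big(\log q(2+|t|)\big);\label{local}
\end{align}
see \cite[Theorem 5.6 and Proposition 5.7]{IK}. Second, for every primitive
character $\psi \bmod k$ and all $x\ge1$,
\begin{equation}\label{mobius}
\sum_{n\le x}\frac{\mu_f(n)\psi(n)}{\sqrt n}\ll_\epsilon (xk)^\epsilon .
\end{equation}
This is the input (5.1) of \cite{CIS}. It follows by Perron's formula from
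Littlewood's bound $1/L_f(s,\psi)\ll (k(2+|t|))^\epsilon$ for
$\sigma\ge1/2+\epsilon$, as in \cite[\S\S14.2, 14.25]{T}.

We do not assume the Ramanujan conjecture; the next lemma takes its place. Put
$w_n=|\mu_f(n)|^2/n$, so that $w_p=|\lambda_f(p)|^2/p$, and put
\[
r_p=w_p^2+\sum_{j\ge2}\frac{|\lambda_f(p^j)|^2+|\mu_f(p^j)|^2}{p^j}.
\]

\begin{lem}\label{powers}
We have $\sum_p r_p<\infty$. Consequently $\lambda_f(p^j)$ and $\mu_f(p^j)$ are
$O(p^{j/2})$, and
$\sum_{n\le x}(|\lambda_f(n)|^2+|\mu_f(n)|^2)/n\ll\log x$ for $x\ge2$.
\end{lem}

\begin{proof}
By \eqref{mertens} we have $w_p\ll1/\log p$ and $\sum w_p^2<\infty$, and hence
$\prod_p(1+w_pp^{-z})\gg1/z$ for $0<z\le1$. Divide the Euler product of
$R(1+z)\ll1/z$ by this product and let $z\to0$. This gives
$\sum_p\sum_{j\ge2}|\lambda_f(p^j)|^2p^{-j}<\infty$. The relation
$\mu_f(p^j)=-\sum_{i=1}^j\lambda_f(p^i)\mu_f(p^{j-i})$ now gives
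$\sum_p w_{p^j}<\infty$ for $j=2,\dots,d$ in turn. Finally, the sum over
$n\le x$ is at most $2\prod_{p\le x}(1+w_p+r_p)\ll\log x$.
\end{proof}

\section{The method}

Fix numbers $\kappa,\kappa'$ with $d/(d+2)<\kappa<\kappa'<d/(d+1)$. Then fix
$0<\eta<1/4$ so small that $\xi=2-4\eta$ satisfies
\begin{equation}\label{angles}
1<\kappa(1+\xi/d)<2,\qquad 0<\kappa\xi/d<1.
\end{equation}
Let $Q$ be large, and put $\LL=\log Q$ and
\[
\delta=\frac{2\pi\kappa}{d\LL},\quad
\delta'=\frac{2\pi\kappa'}{d\LL},\quad
\sigma_0=\frac12+\LL^{-3/2},\quad
X=Q^{\xi},\quad Y=\lceil Q^{2-2\eta}\rceil .
\]
By the \emph{family} we mean the primitive characters $\chi\bmod q$ with
$Q<q\le2Q$ and $(q,N)=1$. Call such a $\chi$ \emph{well spaced} if any two zeros
of $L_f(s,\chi)$ with ordinates in $[-1,1]$ on the critical line are at least
$\delta'$ apart. Since $\kappa'$ may be arbitrarily close to $d/(d+2)$, it is
enough to show that some $\chi$ in the family is not well spaced.

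Define
\[
G(s,\chi)=\frac{L_f(s+i\delta,\chi)}{L_f(s,\chi)},\qquad
H(s,\chi)=\sum_{m\le X}\frac{\mu_f(m)\chi(m)}{m^{s+i\delta}}.
\]
As $H$ is a partial sum of $1/L_f(s+i\delta,\chi)$, we have for $\Re s>1$
\begin{equation}\label{identity}
G(s,\chi)H(s,\chi)=\sum_n\frac{\nu(n)\chi(n)}{n^s},
\qquad \nu(n)=\mu_f(n)\ \text{ for } n\le X.
\end{equation}
The coefficients $\nu(n)$ do not depend on $\chi$, and
$|\nu|\le|\lambda_f|*|\mu_f|*|\mu_f|$. For $\sigma>1/2$ we also have
\begin{equation}\label{logG}
G(s,\chi)=\exp\Big(i\int_0^\delta\frac{L_f'}{L_f}(s+iv,\chi)\,dv\Big).
\end{equation}
The following lemma is our form of \cite[Lemma 1]{BH}.

\begin{lem}\label{positive}
Let $\alpha=\pi\kappa+\LL^{-3/4}$. If $\chi$ is well spaced, then
\[
\Im\big(e^{i\alpha}G(\sigma_0+it,\chi)\big)>0\qquad(|t|\le1/2).
\]
\end{lem}

\begin{proof}
Let $P(x)=y/(y^2+x^2)$ with $y=\LL^{-3/2}$. For $|u|\le2/3$, formula
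\eqref{poisson} gives
\[
\Re\frac{L_f'}{L_f}(\sigma_0+iu,\chi)
=\sum_{|\gamma|\le1}P(u-\gamma)-\frac d2\LL+O(1),
\]
because the zeros with $|\gamma|>1$ contribute $O(y\LL)$. So the argument of $G$
supplied by \eqref{logG} satisfies
\[
\pi\kappa+\arg G(\sigma_0+it,\chi)=\int_{E}P(t-x)\,dx+O(\LL^{-1}),
\]
where $E$ is the union of the disjoint intervals $[\gamma-\delta,\gamma]$ with
$|\gamma|\le1$. These intervals are at least $\delta'-\delta$ apart. Hence $E$
omits a subset of $[t,t+\delta']$ of measure $\delta'-\delta\gg\LL^{-1}$, and on
that subset $P(t-x)\gg\LL^{1/2}$. Since $\int_{\mathbb R}P=\pi$, the integral
over $E$ lies in $[0,\pi-c\LL^{-1/2}]$ for a constant $c>0$. Therefore
$0<\alpha+\arg G<\pi$.
\end{proof}

Let $J=\lfloor\eta\LL\rfloor$ and $W(t)=(\sin t/t)^{2J}$, and consider
\[
\mathcal M=\sumq\frac1q\sumchi\int_{-1/2}^{1/2}
G(\sigma_0+it,\chi)\,|H(\sigma_0+it,\chi)|^2\,W(t)\,dt,
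\]
where the star restricts the sum to primitive characters. If the whole family
is well spaced, then $\Im(e^{i\alpha}\mathcal M)\ge0$ by Lemma~\ref{positive}.
We shall evaluate $\mathcal M$ and find the opposite sign.

\section{A one-sided asymptotic large sieve}

We write $\|b\|_2=(\sum|b_n|^2)^{1/2}$. The following result is unconditional,
and is proved in Section~8.

\begin{thm}\label{als}
Let $Y\ge Q\ge2$, with $Y$ an integer, and let $a_n,b_n$ be complex numbers
supported on $1\le n\le Y$. Suppose that
\begin{equation}\label{hyp}
\Big|\sum_{m\le x}a_{\ell m}\psi(m)\Big|\le K
\end{equation}
for all $x,\ell\ge1$ and all characters $\psi$, primitive or not, of modulus at
most $4Y^2$. Then
\[
\sumq\frac1q\sumchi\ \sum_{m\ne n}a_m\overline{b_n}\,\chi(m)\overline{\chi(n)}
\ll_{N,\epsilon}KY^{1/2+\epsilon}\|b\|_2 .
\]
\end{thm}

The coefficients of $H$ satisfy this hypothesis.

\begin{lem}\label{check}
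Let $t$ be real. Put $a_m=\mu_f(m)m^{-\sigma_0-it-i\delta}$ for $m\le X$ and
$a_m=0$ otherwise. Then \eqref{hyp} holds with $K\ll Q^\epsilon(1+|t|)$.
\end{lem}

\begin{proof}
We may suppose that $\ell x\le X$. Let $\psi \bmod k$ be induced by the
primitive character $\psi^*$. Comparing Euler products, we have
\[
\sum_m\frac{\mu_f(\ell m)\psi(m)}{\sqrt{\ell m}\;m^s}
=\frac{1}{L_f(s+1/2,\psi^*)}\sum_n\frac{u_n}{n^s},
\]
where $\sum u_nn^{-s}$ is a product over the primes $p\mid\ell k$. By
Lemma~\ref{powers}, its factor at $p$ is a product of two power series in
$p^{-s}$ with bounded coefficients. Thus
$\sum|u_n|n^{-\epsilon}\le\prod_{p\mid \ell k}O_\epsilon(1)\ll Q^\epsilon$.
By \eqref{mobius}, after renaming $\epsilon$,
\[
\sum_{m\le x}\frac{\mu_f(\ell m)\psi(m)}{\sqrt{\ell m}}
=\sum_{n\le x}u_n\sum_{m\le x/n}\frac{\mu_f(m)\psi^*(m)}{\sqrt m}
\ll Q^\epsilon .
\]
Partial summation completes the proof.
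\end{proof}

\begin{rem}\label{ramified}
If $N>1$, cancellation against characters of modulus prime to $N$ does not make
the off-diagonal terms negligible, even when both sequences have it. Take a
non-principal $\psi \bmod N^2$, and let $a_n=b_n=\psi(n)/\sqrt n$ on
$Q^{4/3}<n\le Q^{5/3}$. Under GRH this sequence has square root cancellation
against all such characters. By the P\'olya--Vinogradov inequality,
$\sum a_n\chi(n)\ll Q^{-1/6}\LL$ throughout the family. So the sum over all
$m,n$ is $O(Q^{2/3}\LL^2)$, while the terms $m=n$ give $\gg Q$.
\end{rem}

\section{Two propositions}

\subsection{Truncation}
The weight $W$ lets us replace the series \eqref{identity} by the polynomial
$C(s,\chi)=\sum_{n\le Y}\nu(n)\chi(n)n^{-s}$.

\begin{proposition}\label{truncate}
If $\chi$ is well spaced, then
\[
\int_{-1/2}^{1/2}G\,|H|^2\,W(t)\,dt
=\int_{-\infty}^\infty C\,\overline H\,W(t)\,dt+O(Q^{-\eta/20}),
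\]
where $G$, $H$ and $C$ are evaluated at $(\sigma_0+it,\chi)$.
\end{proposition}

\begin{proof}
The left integrand is the restriction to $\sigma=\sigma_0$ of
\[
F(s)=G(s,\chi)H(s,\chi)\,\overline{H(2\sigma_0-\bar s,\chi)}\;
W\big((s-\sigma_0)/i\big),
\]
which is holomorphic for $\sigma>1/2$. Let $\sigma_1=\sigma_0+\epsilon$, with
$\epsilon$ small in terms of $\eta$. Extend the segment of integration to the
polygonal path with vertices
\[
\sigma_1-i\infty,\quad \sigma_1-\tfrac i2,\quad \sigma_0-\tfrac i2,\quad
\sigma_0+\tfrac i2,\quad \sigma_1+\tfrac i2,\quad \sigma_1+i\infty .
\]

We bound $F$ on the four new pieces. Let $0\le v\le\delta$. By \eqref{local},
$(L_f'/L_f)(s+iv,\chi)$ is $O(\log Q(2+|t|))$ for $\sigma_1\le\sigma\le2$. On the
horizontal pieces it is $O(\LL^{3/2}+\LL\log\LL)$, because the zeros in
\eqref{local} are then $\delta'$-spaced. In both cases \eqref{logG} gives
$G\ll Q^\epsilon(1+|t|)$. By \eqref{mobius} and partial summation, the product
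of the two factors $H$ is $O(Q^{4\epsilon}(1+|t|)^2)$. Since
$2\sin\frac12<e^{-1/25}$, we have $|\sin z/z|\le e^{-1/25}$ when
$|\Re z|\ge1/2$ and $|\Im z|\le\epsilon$. Also $\sin z/z\ll1/|z|$ there, so the
factor $W$ is $O(Q^{-2\eta/25}(1+|t|)^{-5})$. The new pieces therefore
contribute $O(Q^{5\epsilon-2\eta/25})=O(Q^{-\eta/20})$.

Now move the path to the line $\sigma=2$, as the decay of $W$ permits. Insert
\eqref{identity}, integrate term by term, and move each term back to
$\sigma=\sigma_0$. We obtain
\[
\frac1i\int F(s)\,ds=\sum_{m\le X}\sum_{n\ge1}
\frac{\overline{\mu_f(m)\chi(m)}\,m^{i\delta}\,\nu(n)\chi(n)}{(mn)^{\sigma_0}}
\int_{-\infty}^\infty\Big(\frac mn\Big)^{it}W(t)\,dt .
\]
Since $\sin t/t=\frac12\int_{-1}^1e^{itx}dx$, the last integral vanishes for
$n>me^{2J}$, and in particular for $n>Y$. The terms with $n\le Y$ make up the
integral on the right of the proposition.
\end{proof}

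\subsection{The diagonal}
Only the phase of the diagonal sum matters, so there is no arithmetic factor to
compute. We write $e(x)=e^{2\pi ix}$.

\begin{proposition}\label{diagonal}
There are numbers $D_q\ge1$ such that, as $Q\to\infty$,
\[
\sum_{\substack{n\le X\\ (n,q)=1}}\frac{|\mu_f(n)|^2}{n^{2\sigma_0-i\delta}}
=D_q\Big(\int_0^\xi e(\kappa u/d)\,du+o(1)\Big)
\]
uniformly for $Q<q\le2Q$.
\end{proposition}

\begin{proof}
It suffices to argue along an arbitrary sequence of pairs $(Q,q)$ with
$Q\to\infty$. For $z>0$ let $M(z)=\sum_{(n,q)=1}w_nn^{-z}$, and take
$D_q=M(1/\LL)$. For $z\asymp1/\LL$ the Euler product gives
\[
-\frac{M'}{M}(z)=\sum_{p\nmid q}\big(w_p+O(r_p)\big)\frac{\log p}{p^z}
=\frac{1+o(1)}z .
\]
Indeed, $\sum_pw_pp^{-z}\log p=1/z+O(1)$ by \eqref{mertens}. Each of the
$o(\LL)$ primes dividing $q$ contributes $O(1)$ to this sum. Also
$z\sum_p r_pp^{-z}\log p\to0$, by Lemma~\ref{powers} and dominated convergence.

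On integrating, we find that $M(z/\LL)/D_q\to1/z$ for each fixed $z>0$. The left
side is the Laplace transform of the measure with mass $w_n/D_q$ at
$u=\log n/\LL$ for each $n$ prime to $q$. The right side is the transform of
Lebesgue measure on $[0,\infty)$. For positive measures, convergence of the
Laplace transforms implies convergence of the distribution functions at the
continuity points of the limit \cite[XIII.1, Theorem 2a]{F}. We may therefore
pass to the limit in the integral of $e(\kappa u/d)=n^{i\delta}$ over
$0\le u\le\xi$. As $n^{1-2\sigma_0}=1+O(\LL^{-1/2})$ for $n\le X$, this proves
the proposition.
\end{proof}

\section{Proof of the theorem}

Suppose that, for arbitrarily large $Q$, every character in the family is well
spaced. Take $a_m$ as in Lemma~\ref{check}, and $b_n=\nu(n)n^{-\sigma_0-it}$ for
$n\le Y$. By Cauchy's inequality, the divisor bound and Lemma~\ref{powers},
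\[
\|b\|_2^2\ll Y^\epsilon\Big(\sum_{n\le Y}\frac{|\lambda_f(n)|^2}n\Big)
\Big(\sum_{n\le Y}\frac{|\mu_f(n)|^2}n\Big)^2\ll Y^{2\epsilon}.
\]
Hence Theorem~\ref{als} and \eqref{identity} give, for every real $t$,
\begin{multline*}
\sumq\frac1q\sumchi C(\sigma_0+it,\chi)\overline{H(\sigma_0+it,\chi)}\\
=\sumq\frac{\phi^*(q)}q\sum_{\substack{n\le X\\ (n,q)=1}}
\frac{|\mu_f(n)|^2}{n^{2\sigma_0-i\delta}}
+O\big(Q^{1-\eta+\epsilon}(1+|t|)\big),
\end{multline*}
where $\phi^*(q)$ counts the primitive characters modulo $q$. Integrate this
against $W(t)$, noting that $\int(1+|t|)W(t)\,dt\ll1$.
Propositions~\ref{truncate} and~\ref{diagonal} then yield
\[
\mathcal M=\mathcal D\Big(\int_0^\xi e(\kappa u/d)\,du+o(1)\Big)
+O(Q^{1-\eta/20}),
\]
where
\[
\mathcal D=\int_{-\infty}^\infty W(t)\,dt\sumq\frac{\phi^*(q)}qD_q .
\]
The integral of $W$ is $\gg\LL^{-1/2}$, so the prime moduli alone give
$\mathcal D\gg Q\LL^{-3/2}$. Therefore
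\begin{align*}
\frac{\Im(e^{i\alpha}\mathcal M)}{\mathcal D}
&\longrightarrow\int_0^\xi\sin\Big(\pi\kappa+\frac{2\pi\kappa u}d\Big)du\\
&=\frac d{\pi\kappa}\,\sin\Big(\frac{\pi\kappa\xi}d\Big)
\sin\Big(\pi\kappa\Big(1+\frac\xi d\Big)\Big).
\end{align*}
By \eqref{angles} this limit is negative, whereas
$\Im(e^{i\alpha}\mathcal M)\ge0$ by Lemma~\ref{positive}. The contradiction
proves Theorem~\ref{main}. \qed

\section{Proof of the asymptotic large sieve}

It remains to prove Theorem~\ref{als}. We first treat congruences. The bound
below is uniform in the range of the moduli, and this is why the passage to
primitive characters will need no splitting.

\begin{lem}\label{congruence}
Let $a_n,b_n$ be supported on $1\le n\le Y$, and suppose that \eqref{hyp} holds
for the characters of modulus at most $2Y$. For any integer $h\ge1$ and any
interval $I\subset(0,\infty)$,
\[
\sum_{\substack{k\in I\\ h\mid k}}\ 
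\sum_{\substack{m\equiv n \bmod k\\ m\ne n}}a_m\overline{b_n}
\ll_\epsilon Kh^{-1/2}Y^{1/2+\epsilon}\|b\|_2 .
\]
\end{lem}

\begin{proof}
The sum is empty unless $Z=Y/h\ge1$. Let $A(\theta)=\sum a_me(m\theta)$ and
$B(\theta)=\sum b_ne(n\theta)$. The sum equals
$\int_0^1A\overline BT\,d\theta$, where
\[
T(\theta)=2\sum_{\substack{k,l\ge1,\ kl\le Z\\ hk\in I}}\cos(2\pi klh\theta).
\]
By Cauchy's inequality and Parseval's identity it is enough to show that
\begin{equation}\label{goal}
\int_0^1|A(\theta)T(\theta)|^2d\theta\ll K^2Y^{1+\epsilon}/h .
\end{equation}

One of $k,l$ is at most $\sqrt Z$. Summing the geometric progression in the
other variable, we get
\[
T(\theta)\ll\sum_{l\le\sqrt Z}\min\Big(\frac Zl,\frac1{\|lh\theta\|}\Big),
\]
where $\|\cdot\|$ is the distance to the nearest integer. By Dirichlet's
approximation theorem we may write $h\theta=j/r+h\beta$, with $(j,r)=1$,
$r\le2\sqrt Z$ and $h|\beta|\le1/(2r\sqrt Z)$. If $r\nmid l$, then
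$\|lh\theta\|\ge\frac12\|lj/r\|$, so these terms contribute
$\ll(\sqrt Z/r+1)\,r\log 2r\ll\sqrt Z\log Y$. If $r\mid l$, then
$\|lh\theta\|=lh|\beta|$, so these terms contribute
$\ll(rh)^{-1}\min(Y,1/|\beta|)\log Y$. The second bound absorbs the first,
because $(rh)^{-1}\min(Y,1/|\beta|)\ge\sqrt Z/2$.

Put $g=rh$, so that $g\le2Y$ and $\theta=j/g+\beta$. It follows that the
integral in \eqref{goal} is
\begin{equation}\label{arcs}
\ll(\log Y)^2\sum_{\substack{g\le2Y\\ h\mid g}}\frac1{g^2}\sum_{j \bmod g}
\int_{-1/2}^{1/2}\Big|A\Big(\frac jg+\beta\Big)\Big|^2
\min\Big(Y,\frac1{|\beta|}\Big)^2d\beta .
\end{equation}
Let $S_j(n)=\sum_{m\le n}a_me(mj/g)$. Summation by parts gives
\[
A(j/g+\beta)=S_j(Y)e(Y\beta)+(1-e(\beta))\sum_{n<Y}S_j(n)e(n\beta).
\]
Since $|1-e(\beta)|\le2\pi|\beta|$, Parseval's identity shows that the integral
in \eqref{arcs} is $\ll Y|S_j(Y)|^2+\sum_{n<Y}|S_j(n)|^2$.

Finally, we sort the classes $x \bmod g$ by $\ell=(x,g)$. Orthogonality and
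\eqref{hyp} give
\begin{align*}
\frac1g\sum_{j \bmod g}|S_j(n)|^2
&=\sum_{x \bmod g}\Big|\sum_{\substack{m\le n\\ m\equiv x \bmod g}}a_m\Big|^2\\
&=\sum_{\ell\mid g}\frac1{\phi(g/\ell)}\sum_{\psi \bmod g/\ell}
\Big|\sum_{m\le n/\ell}a_{\ell m}\psi(m)\Big|^2\le\tau(g)K^2,
\end{align*}
where $\tau$ is the divisor function. Thus \eqref{arcs} is
$\ll K^2Y(\log Y)^2\sum_{g\le2Y,\,h\mid g}\tau(g)/g$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{als}]
Only terms with $(q,mnN)=1$ contribute. For these, M\"obius inversion of the
orthogonality relation gives
\[
\frac1q\sumchi\chi(m)\overline{\chi(n)}
=\sum_{\substack{ck=q\\ k\mid m-n}}\frac{\mu(c)}c\,\frac{\phi(k)}k .
\]
When $k\mid m-n$, the condition $(k,mnN)=1$ is equivalent to $(k,nN)=1$. One
identity removes both this condition and the weight $\phi(k)/k$:
\[
\frac{\phi(k)}k\,\mathbf 1_{(k,nN)=1}
=\prod_{p\mid k}\Big(1-\frac{(p,nN)}p\Big)
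=\sum_{h\mid k}\mu(h)\frac{(h,nN)}h .
\]
The sum in the theorem is therefore
\[
\sum_{\substack{c,h\le2Q\\ (c,N)=1}}\frac{\mu(c)\mu(h)}c
\sum_{\substack{Q/c<k\le2Q/c\\ h\mid k}}\ 
\sum_{\substack{m\equiv n \bmod k\\ m\ne n,\ (mn,c)=1}}
a_m\overline{b_n}\,\frac{(h,nN)}h .
\]
The sequence $a_m\mathbf 1_{(m,c)=1}$ satisfies \eqref{hyp} for moduli up to
$2Y$, as one sees on multiplying $\psi$ by the principal character modulo $c$.
Apply Lemma~\ref{congruence} for each $c$ and $h$, with second sequence
$b_n\mathbf 1_{(n,c)=1}(h,nN)/h$, and sum trivially over $c$. This gives the
bound
\[
\ll KY^{1/2+\epsilon}\sum_{h\le2Q}\frac1{\sqrt h}
\Big(\sum_n|b_n|^2\frac{(h,nN)^2}{h^2}\Big)^{1/2}.
\]
Since $\sum_h(h,nN)^2h^{-2}\le\zeta(2)\tau(nN)$, Cauchy's inequality shows that
the sum over $h$ is $O(Y^\epsilon\|b\|_2)$. This completes the proof.
\end{proof}

\end{document}
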